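# Approximation Schemes for the Earth-Moving Tour

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to route a vehicle of capacity $D$ that must carry identical items from where they lie to where they are wanted. This problem is known as the *$k$-delivery TSP*. It contains the traveling salesman problem, unit-demand capacitated vehicle routing, and robotic vacuuming with dumps of finite capacity. For arbitrary $D$, only constant-factor approximations were known, even in the plane.

We give the first approximation schemes for arbitrary $D$. In Euclidean space of fixed dimension, and in every metric of bounded doubling dimension, we compute a $(1+\varepsilon)$-approximate tour in deterministic quasi-polynomial time, respecting the capacity exactly. In planar and minor-free graphs, and hence in pixelated domains with obstacles, we give a randomized quasi-polynomial scheme that uses capacity $(1+\varepsilon)D$. The extra capacity is needed: without it the problem is APX-hard, even in a simple polygon.

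## 1 Introduction

A loader is leveling a yard. Some spots have too much soil, others have too little, and the bucket holds $D$ units. The earth-mover's distance measures how much hauling is unavoidable. It does not tell the driver where to go, and it ignores trips made with a half-empty bucket. **How closely can one approximate the shortest route that puts all the material in place?**

Arkin, Bender, Mitchell and Polishchuk [2] met this question in their study of the snowblower problem. They gave constant-factor algorithms for clearing a uniformly covered domain, by a snowblower or by a vacuum cleaner with a bounded bin, when unlimited material can be dumped over the boundary. They identified disposal sites of finite capacity as a considerably harder case and left it untreated. The same question arises when a truck redistributes rental bicycles.

The input consists of a metric space, a garage $g$, a capacity $D$, and $n$ *requests*. A request is either an *item*, of sign $+1$, or a *slot*, of sign $-1$. It is either *mandatory* or *optional*, and several requests may share a location.

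A *tour* is a sequence of distinct requests that includes all mandatory ones. Its *load*, the running sum of the signs, must stay in $[0,D]$ and end at $0$. Thus an item stays on board until it is put in a slot. The length of a tour is that of the closed walk from $g$ through its requests, and OPT is the minimum length. With all requests mandatory, this is the (nonpreemptive) $k$-delivery TSP with $k=D$.

**Results.** Table 1 lists our results. The main one is Theorem 2, a quasi-polynomial-time approximation scheme (QPTAS) for every capacity. It shows that the problem is not APX-hard in any normed space of fixed dimension, unless NP has quasi-polynomial-time algorithms. Under the same assumption, Theorem 1 shows that Theorem 2 cannot extend to planar graphs, and that Theorem 3 cannot do without its extra capacity.

| Metric | Capacity used | Approximation | Time | Ref. |
|---|---|---|---|---|
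| doubling dimension $d$ | $D$ | $1+\varepsilon$ | $\exp\big((\varepsilon^{-1}\log n)^{O(d)}\big)$ | Theorem 2 |
| planar or minor-free | $(1+\varepsilon)D$ | $1+\varepsilon$, in expectation | $\exp\big((\varepsilon^{-1}\log n)^{O(1)}\big)$ | Theorem 3 |
| star or simple polygon | $D$ | APX-hard | | Theorem 1 |

*Table 1. Approximability for arbitrary capacity $D$.*

**Related Work.** Chalasani and Motwani [7] gave a 9.5-approximation for the $k$-delivery TSP. The ratio was lowered by Anily and Bramel [1], then to 5 by Charikar, Khuller and Raghavachari [8], and recently to 3.25 by He and Zhang [13]. On trees the problem is strongly NP-hard [20] and has a $5/3$-approximation [4].

Approximation schemes are known for the special case in which all slots lie at the garage, the capacitated vehicle routing problem (CVRP). Das and Mathieu [10] gave a QPTAS in the plane, and Jayaprakash and Salavatipour [14] gave one for doubling metrics and bounded treewidth. There is also a QPTAS in minor-free graphs [9] and a PTAS on trees [16]. Friggstad et al. [11] have announced a PTAS for the Euclidean CVRP.

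In the CVRP the load only grows during a trip. This lets the schemes of [10, 14] round subtour sizes and drop the excess clients. With both items and slots, dropping an item can starve a later slot. Rounding errors can also accumulate without limit, since the vehicle need never return to the garage.

We borrow hierarchical decomposition from Arora [3] and Talwar [19], and the classification of subtours by approximate size from [10, 14]. Cutting a tour at prescribed loads appears in [8]. Our new tools are an exact exchange between subtours (Lemma 4) and a one-sided error correction along the tour (Lemma 6).

**Notation.** For a sequence of requests, its *net* is the sum of its signs, and its *sway* is the largest absolute net of a prefix. A *link* is a pair of consecutive requests. We assume that $D\le n$, that $0<\varepsilon\le1$, and that a tour exists.

Let $R$ be the largest distance from $g$ to a request of a fixed optimal tour, so that $\mathrm{OPT}\ge2R$. Our algorithms try all candidates for $R$. The case $\mathrm{OPT}=0$ is recognized by counting, so we assume that $R>0$ is known.

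**Algorithms Overview.** Both algorithms are dynamic programs over nested clusters of requests. A tour may enter a cluster so often that we cannot remember how each visit changes the load. We remember the changes approximately, together with exact totals.

In a doubling metric, visits that look alike pass through a common small subcluster, where they can trade requests cheaply. This restores every change exactly. In a planar graph such trades are expensive, so we make only a few, chosen to keep the accumulated error small and nonnegative.

## 2 Preliminaries

Each algorithm fixes integers $L$ and $K$, and nested partitions of the requests into *clusters* of levels $1,\dots,L$. Clusters of level 1 are single requests, and level $L$ has one cluster, the *root*. Each cluster has a small set of *portals*.

**Windows.** Let $t_0=0$ and $t_{j+1}=t_j+\max\{1,\lfloor t_j/(2L)\rfloor\}$. The *thresholds* are $\lfloor D/2\rfloor$, $\lceil D/2\rceil$, and the numbers $t_j$ and $D-t_j$ for $t_j\le D/2$. A *window* is the interval between two consecutive thresholds. There are $O(L\log 2D)$ windows, one of which is $[0,1]$. By construction,

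$$\text{a window of width } a\ge2 \text{ is at distance at least } 2La \text{ from both } 0 \text{ and } D. \tag{1}$$

**Buckets.** Partition the positive integers into consecutive intervals $[b,b+w]$ with $w=\lceil b/K\rceil-1<b/K$. These intervals, their negatives, and $\{0\}$ are the *buckets*. Only $O(K\log2D)$ of them meet $[-D,D]$, and $\{1\}$ is one of them.

**Chains and Records.** A *chain* of a cluster $C$ is a nonempty sequence of requests of $C$ in which some links are marked as *anchors*. Each anchor has a *value*, a threshold that is the intended load on that link. The anchors cut the chain into *pieces*, and each piece is assigned a window. The first and last pieces, which may coincide, are *open*. The others are *closed*.

A *record* summarizes a chain. It lists:

- an entry portal and an exit portal;
- the values of the first and last anchors, if there are anchors;
- the window and net of each open piece, where the absolute net is at most the width of the window.

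Replacing each net by its bucket gives the *shape* of the record. A *description* of $C$ is a multiset of at most $n$ records.

**Assemblies.** An *assembly* for $C$ takes a description of each child of $C$ and arranges all their records into lists. Each junction between consecutive records is declared either plain or an anchor with some value. Open pieces joined by plain junctions merge into one piece, of which they are the *parts*. Every merged piece, including one with a single part, must satisfy two conditions.

- **(A1)** Its parts have a common window, of width $a$ say. For every $j$, the nets of its first $j$ parts sum to at most $a$ in absolute value. If $a=1$, it has only one part.
- **(A2)** The value of an anchor next to it is an endpoint of its window. If it lies between anchors of values $t$ and $t'$, in this order, its net is $t'-t$.

Each list, with an entry and an exit portal, yields one record of $C$. These records form the *output* of the assembly.

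A description of the root is *final* if it consists of one record of the following form. Its first and last anchors have value 1. Its first and last pieces have window $[0,1]$ and nets $+1$ and $-1$, respectively.

**Lemma 1.** *Every nonempty tour induces assemblies satisfying (A1) and (A2) at all clusters above level 1, with a final description at the root.*

*Proof.* Make a link an anchor whenever the load on it is a threshold. The chains of $C$ are the maximal stretches of the tour that lie in $C$. No load in the interior of a piece is a threshold. Hence the load stays in one window throughout the piece, and we assign that window to it. If the window has width 1, the piece is a single request. This gives (A1) and (A2). Finally, the load is 1 after the first request and before the last. ∎

**The Table.** Each algorithm gives every assembly a cost. It also compresses each description into a *signature*, which includes the number of records of each shape. All numbers stored in a signature are restricted to $[-n,n]$, as they are in the descriptions of Lemma 1.

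For $C$ above level 1, let $F(C,s)$ be the minimum, over assemblies whose output has signature $s$, of the cost of the assembly plus the entries $F$ for the children and their input signatures. At level 1 the permitted descriptions are the record of the one-request chain, with any window and portals, and the empty description if the request is optional. All other signatures have entry $\infty$.

In both algorithms, the signature of a description with one more record is determined by the old signature and that record. The cost of an assembly is a sum over the junctions and ends of its lists.

**Lemma 2.** *If each cluster has at most $M$ children and at most $S$ signatures, the table and optimal assemblies can be computed in time $(nS)^{O(M)}$.*

*Proof.* Build an assembly by appending one record at a time. The state holds the signature of the records used so far from each child, and the signature of the finished output records. It also holds $O(1)$ data about the current list: its entry, its last exit, its first piece and first anchor, its latest anchor, and the window and running net of its current piece.

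These data suffice to check (A1) and (A2) and to compute the cost of each step. The state graph is acyclic and has size $(nS)^{O(M)}$. Shortest paths in it give the cheapest assembly for each choice of input and output signatures. ∎

**Hardness.** We adapt the reduction to 4-Partition of Garey and Johnson [12].

**Theorem 1.** *There is $\delta>0$ such that approximating the $k$-delivery TSP within $1+\delta$ is NP-hard on stars, and on the pixel graphs of simple polygons.*

*Proof.* Take an instance of three-dimensional matching with elements $x_i,y_i,z_i$ for $1\le i\le q$ and with $m$ triples, each element lying in some triple. Petrank [18] showed that, for some constants $c,\gamma>0$ and $m\le cq$, it is NP-hard to distinguish instances with $q$ disjoint triples from those with at most $(1-\gamma)q$.

Give each element one copy for each triple containing it. One copy has flag $f=1$ and the others have $f=0$. Create $4m$ piles of items, with sizes written in base $8q+1$ as follows.

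| Object | Digits |
|---|---|
| triple $(x_i,y_j,z_k)$ | $1;\ 1,0,0,0;\ q-i,\,q-j,\,q-k;\ 0,0$ |
| copy of $x_i$ | $1;\ 0,1,0,0;\ i,0,0;\ f,0$ |
| copy of $y_j$ | $1;\ 0,0,1,0;\ 0,j,0;\ 1-f,1-f$ |
| copy of $z_k$ | $1;\ 0,0,0,1;\ 0,0,k;\ 0,f$ |
| capacity $D$ | $4;\ 1,1,1,1;\ q,q,q;\ 1,1$ |

Three piles total less than $D$, five total more, and adding four causes no carries. So a set of piles totals $D$ exactly when it consists of a triple and copies of its three elements with equal flags. All piles together total $mD$.

Add $m$ pits of $D$ slots each. Put the $5m$ sites at the leaves of a unit star centered at $g$, and make all requests mandatory. The number of requests is polynomial in $q$. A tour making $V$ visits to sites has length $2V$.

If there are $q$ disjoint triples, the piles split into $m$ full loads, so $V=5m$ is achievable.

Conversely, suppose $V=5m+s$. At least $m-s$ pits are visited only once, and each such visit takes the load from $D$ to $0$. The stretch of the tour leading up to it, from the previous such visit or from the start, takes the load from $0$ to $D$. At most $2s$ visits go to sites visited more than once. Hence at least $m-3s$ of these stretches consist of whole piles totaling $D$. At most $m-q$ of them have flag 0, so there are at least $q-3s$ disjoint triples. In a negative instance, therefore, $s\ge\gamma m/(3c)$.

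For a simple polygon, put the sites at the tips of a comb with $5m$ teeth of length $m^2$, and put $g$ in the handle. A tour then has length $(2m^2+O(m))V$, and the gap persists. ∎

## 3 Approximation Scheme for Doubling Metrics

A metric has *doubling dimension* at most $d$ if every subset can be covered by $2^d$ sets of at most half its diameter. This holds with $d=O(p)$ for every norm on $\mathbb R^p$. We first build the clusters, then show that descriptions with equal signatures are interchangeable, and finally compare the table with OPT.

**Building the Clusters.** Discard the requests farther than $R$ from $g$. Number the rest from 1, and give $g$ the number 0. Define $\rho(u,v)$ as the larger of the original distance and $|u-v|\,\varepsilon R/n^2$. This lengthens any tour by at most $2\varepsilon R\le\varepsilon\,\mathrm{OPT}$. The metric $\rho$ has doubling dimension at most $d+1$, and distances between distinct points lie in $[\varepsilon R/n^2,\,2R]$. Set

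$$L=\lceil\log_2(2n^2/\varepsilon)\rceil+2,\qquad \kappa=8^{d+2},\qquad B=\lceil2\kappa L/\varepsilon\rceil,\qquad r_i=2R\,B^{i-L},$$

and let $M=(16B)^{d+1}$ and $K=M^4+1$.

For $0\le i<L$, choose an ordered maximal set of requests, called centers, at pairwise distances greater than $r_i/4$. Pick a single $\theta$ uniformly from $[1/4,1/2]$. For each $i$, assign each request to the first center within distance $\theta r_i$. Two requests share a level-$i$ cluster if their centers agree for all of $i,\dots,L-1$.

Level-$i$ clusters have diameter at most $r_i$, and those of levels 0 and 1 are single requests. For a tour $\tau$, let $N_i(\tau)$ count the links whose ends lie in different level-$i$ clusters. Let $|\tau|$ be its length in $\rho$, and let

$$\Phi(\tau)=\sum_{i=1}^{L}r_{i-1}N_i(\tau).$$

**Lemma 3.** *Each cluster has at most $M$ children, and $\mathbb E\,\Phi(\tau)\le\varepsilon|\tau|$ for every fixed tour $\tau$.*

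*Proof.* A set of diameter at most $\Delta$ whose pairwise distances exceed $\lambda\le\Delta$ has at most $(2\Delta/\lambda)^{d+1}$ points. The centers of the children of a level-$i$ cluster lie in a set of diameter at most $2r_i$. This gives the first claim.

If $u$ and $v$ have different centers at level $j$, then some center has exactly one of them within distance $\theta r_j$. There are at most $2\cdot8^{d+1}$ candidates, and each does so with probability at most $4\rho(u,v)/r_j$. Summing over $j\ge i$, level $i$ separates $u$ from $v$ with probability at most $2\kappa\rho(u,v)/r_i$. Thus $\mathbb E\,\Phi(\tau)\le2\kappa L|\tau|/B\le\varepsilon|\tau|$. ∎

**Signatures and Costs.** The portals of a cluster are its children. The entry and exit of a chain are the children containing its first and last requests. We add one condition on assemblies.

- **(A3)** Every merged piece that is open in the output has a *designated* part. If the piece has net $\Delta\ne0$, this part has a net of the same sign and of absolute value at least $|\Delta|/K$.

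The child supplying the designated part is the *handle* of the piece, and it is included in the record and the shape. At level 1 the handle is the only child. Checking (A3) adds $O(1)$ data to the state in Lemma 2.

The *type* of an open piece consists of its window, its handle, and the bucket of its net. The *signature* of a description gives the number of records of each shape and, for each type, the total net of the open pieces of that type.

An assembly at level $i$ pays $4r_{i-1}$ for each list. For each junction it pays the largest distance between a request in the preceding exit and a request in the following entry. These portals are clusters of level $i-2$. The permitted entries at level 1 are zero.

**Exchanging Material.** A family of disjoint chains *realizes* a description of a level-$i$ cluster $C$ if:

- it contains all mandatory requests of $C$;
- its records, ignoring handles, are those of the description;
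- every piece satisfies (A2), has sway at most $2ia$, where $a$ is the width of its window, and is a single request if $a=1$.

The length of the family is the total length of its links.

**Lemma 4.** *If $F(C,s)$ is finite, then every description of $C$ with signature $s$ is realized by a family of length at most $F(C,s)$.*

*Proof.* We use induction on the level $i$, the case $i=1$ being immediate. Take an optimal assembly, realize its inputs, and concatenate the chains as it prescribes. The new links cost no more than the junction charges. By (A1), each merged piece has sway at most $a+2(i-1)a$. The result realizes the output of the assembly.

It remains to convert this family into one realizing any other description with signature $s$, at a cost of at most $4r_{i-1}$ per chain. Pair the records of the two descriptions by shape. Every open piece now has a target net in the bucket of its present net. Within each type, the required changes sum to zero.

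Nothing needs to change if the bucket is a single number, which covers all windows of width 1. By symmetry, consider a type with bucket $[b,b+w]$, where $b>0$, with handle $H$ and window width $a$. Then $w<b/K$ and $w\le a$. Each piece $P$ of this type has a designated part $P^\circ\subseteq H$ of net greater than $w$ and sway at most $2(i-1)a$.

Call a sequence a *step* if its net is 1 and all its proper prefixes have net at most 0. Suppose the net of $P$ must fall by $e$, where $1\le e\le w$. The shortest prefix of $P^\circ$ with net $e$ is a proper prefix, and it is a concatenation of $e$ steps. Remove it.

Concatenate all prefixes removed from pieces of this type. Cut the resulting sequence of steps into consecutive portions, giving $e$ steps to each piece whose net must rise by $e$. Insert each portion immediately before the designated part of its recipient. All nets are now correct.

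We check the sway. In a donor, later prefixes shift by at most $w$. In a recipient, the same holds for prefixes ending after the insertion. The insertion itself starts at a prefix net in $[-a,a]$, by (A1). Within a step every prefix has net at least $-2(i-1)a-w$, so the prefixes of the inserted portion have nets in $[-2(i-1)a-w,\ w]$. In every case the sway is at most

$$a+2(i-1)a+w\le2ia.$$

We check the length. All moved requests lie in $H$, which has diameter at most $r_{i-1}$. For each donor or recipient, we redirect the link entering $P^\circ$ to another request of $H$, and create at most one new link inside $H$. This costs at most $2r_{i-1}$ per open piece, hence at most $4r_{i-1}$ per chain.

Finally, the last request of a chain never changes. If the first request changes, both the old and the new one lie in $H$. So entries and exits are preserved, as are the anchor values and the closed pieces. ∎

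**Bounding the Number of Parts.** Let $\tau^*$ be a tour minimizing $|\tau|+6\Phi(\tau)$.

**Lemma 5.** *In the assemblies induced by $\tau^*$, every merged piece has at most $K$ parts. Hence (A3) can be satisfied.*

*Proof.* Consider a merged piece at level $i$. Its plain junctions are links between different children. If there are more than $M^4$ of them, then two, $u_1v_1$ and later $u_2v_2$, lead from the same level-$(i-2)$ cluster to the same level-$(i-2)$ cluster. Reverse the stretch of $\tau^*$ from $v_1$ to $u_2$.

Let $x$ and $y$ be the loads on these two links. A load $z$ within the stretch becomes $x+y-z$. The numbers $x,y,z$ lie in one window of width $a\ge2$, so the new load is within $a$ of that window. By (1), the new tour is feasible.

The new links $u_1u_2$ and $v_1v_2$ lie inside level-$(i-2)$ clusters, so the length grows by at most $2r_{i-2}$. The old links were separated at all levels up to $i-1$, so $\Phi$ falls by at least $2r_{i-2}$. This contradicts the choice of $\tau^*$.

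For (A3), designate the part whose net is largest in the direction of $\Delta$. ∎

**Moving All the Material.**

**Theorem 2.** *For fixed $d$ and arbitrary capacity $D$, a tour of length at most $(1+\varepsilon)\mathrm{OPT}$ in a metric of doubling dimension $d$ can be found deterministically in time $\exp\big((\varepsilon^{-1}\log n)^{O(d)}\big)$.*

*Proof.* Fill in the table. Choose a final description minimizing its entry $F$ plus the largest distances from $g$ to its entry and to its exit. Realize it by the construction of Lemma 4.

The resulting chain starts with one item and ends with one slot. By (A2), the load at each anchor equals its value. A piece in a window of width 1 is a single request between two thresholds. Every other piece starts at an endpoint of its window and has sway at most $2La$. By (1), the chain is a feasible tour.

To bound its length, consider the assemblies induced by $\tau^*$, which are admissible by Lemmas 1 and 5. Their cost exceeds $|\tau^*|$ for three reasons.

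- A junction at level $i$ overestimates its link by at most $2r_{i-2}$. That link is separated at level $i-1$, so these errors total at most $2\Phi(\tau^*)$.
- There are $N_i(\tau^*)+1$ lists at level $i$, so the list charges total at most $4\Phi(\tau^*)+8r_{L-1}$.
- The two trips to the garage are overestimated by at most $2r_{L-1}$ in total.

Our tour therefore has length at most $|\tau^*|+6\Phi(\tau^*)+10r_{L-1}$.

Let $\tau_0$ be the optimal tour that defines $R$, so $|\tau_0|\le(1+\varepsilon)\mathrm{OPT}$. By Lemma 3, some $\theta$ gives $\Phi(\tau_0)\le\varepsilon|\tau_0|$. For this $\theta$, the choice of $\tau^*$ and the bound $r_{L-1}\le\varepsilon\,\mathrm{OPT}$ give length at most

$$(1+6\varepsilon)(1+\varepsilon)\mathrm{OPT}+10\varepsilon\,\mathrm{OPT}\le(1+23\varepsilon)\mathrm{OPT}.$$

As $\theta$ varies, only $O(n^2L)$ different hierarchies arise, and we try them all. The numbers of children, shapes and types are all $(\varepsilon^{-1}\log n)^{O(d)}$, so Lemma 2 gives the running time. Rescaling $\varepsilon$ completes the proof. ∎

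## 4 Other Metrics

Now let the metric be that of an edge-weighted graph excluding a fixed minor. Let $n$ bound the number of vertices as well as the number of requests. Small clusters need not have small diameter here, so we replace Lemma 4 by an approximate repair.

**Building the Clusters.** Delete the vertices farther than $2R$ from $g$, and raise every edge length to at least $\varepsilon R/n^2$. This increases OPT by at most $\varepsilon R$ and makes all distance ratios polynomial in $n/\varepsilon$.

We use the following theorem of Cohen-Addad, Le, Pilipczuk and Pilipczuk [9]. A graph excluding a fixed minor can be embedded, in randomized polynomial time, into a graph whose treewidth is polynomial in $1/\varepsilon$, $\log n$, and the logarithm of the largest distance ratio. No distance shrinks, and each distance grows by a factor of at most $1+\varepsilon$ in expectation. We work in this host graph, with optimum $\mathrm{OPT}'$.

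Compute a binary tree decomposition of depth $O(\log n)$ and width $(\varepsilon^{-1}\log n)^{O(1)}$ [5, 6], and add $g$ to every bag. By attaching copies of bags, give each request its own leaf, whose bag contains its location. We can do this with all these leaves at the same depth, $L=O(\log n)$ levels, and at most three children per node.

The cluster of a node consists of the requests below it, and its portals are the vertices of its bag. Set $\Gamma=\lceil12L/\varepsilon\rceil$ and $K=4\Gamma^2$.

**Signatures and Costs.** A chain is now walked from its entry portal to its exit portal. A list may choose any entry and exit. It pays the distances from its entry to the entry of its first record, across each junction, and from the exit of its last record to its own exit. At level 1 we pay for the walk from the entry to the request and on to the exit. At the root, both portals are $g$. Condition (A3) and handles are not used.

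The signature gives the number of records of each shape. For a shape with at most $\Gamma$ records, it lists the records exactly. For any other shape, it gives the total net of the first pieces and the total net of the last pieces.

A shortest path between two requests meets, in order, the bags on the tree path between their leaves. The same holds for a path to or from $g$ and the bags between a leaf and the root. Choosing portals at these meeting points in Lemma 1 gives a final description with $F\le\mathrm{OPT}'$.

**The Skeleton.** Starting from a best final description, follow optimal assemblies down the hierarchy. Each nonroot cluster then has two descriptions with the same signature. One is *supplied* by its own assembly, and the other is *demanded* by its parent's assembly.

Match their records shape by shape. For a shape with at most $\Gamma$ records, match identical records. For every other shape, use an independent, uniformly random bijection. Concatenating accordingly gives a closed walk, the *skeleton*. It has length $F$ and serves every mandatory request, but its loads may be infeasible.

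For each $i$, the skeleton is partitioned into level-$i$ pieces. Write $s(P)$ and $d(P)$ for the supplied and demanded nets of such a piece. For a closed piece, both are the difference of its anchor values. At levels 1 and $L$ the two agree. The supplied net of a level-$(i+1)$ piece is the sum of the demanded nets of the level-$i$ pieces within it.

Let $x$ be a request and let $P_i$ be its level-$i$ piece. These pieces have a common window, of width $a$ say. Telescoping the last identity shows that the load just before $x$ is

$$t+\sum_{i<L}o_i+\sum_{i<L}Z_i,\qquad Z_i=\sum_{\substack{P\text{ of level }i\\ P\text{ before }P_i}}\big(s(P)-d(P)\big). \tag{2}$$

Here $t$ is the value of the anchor preceding $P_L$, or 0 for the first piece, so it is an endpoint of the window. The term $o_i$ is the total demanded net of the level-$i$ pieces preceding $P_i$ within $P_{i+1}$. By (A1), $|o_i|\le a$.

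**Repairing the Loads.**

**Lemma 6.** *The skeleton can be converted in polynomial time into a tour with loads in $[0,(1+\varepsilon)D]$ and expected length at most $(1+\varepsilon)F$.*

*Proof.* Take a cluster and a shape with more than $\Gamma$ records. The first pieces of these records form a *group*. If the shape has anchors, the last pieces form another group. We keep only the groups whose bucket $\pm[b,b+w]$ has $w\ge1$. Outside these groups $s(P)=d(P)$, and within each group the differences $s(P)-d(P)$ sum to zero.

A group has *class* $k=\lfloor\log_2b\rfloor$ and *unit* $u_k=\lfloor2^k/\Gamma\rfloor$. Since $w\ge1$ implies $b>K$, we have

$$w\le u_k/\Gamma\qquad\text{and}\qquad u_k\le a/\Gamma,$$

where $a\ge2$ is the width of the group's window.

A *move* takes $u_k$ requests from one piece of a group and serves them at the start of another piece of that group. It moves items if the bucket is positive and slots if it is negative. Let $\ell(P)$ be the length, from portal to portal, of the chain containing $P$ at its own level. Chains of one group share their entry portal. Hence a move between $P$ and $P'$ needs a detour of length at most $2\ell(P)+2\ell(P')$.

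Fix a level $i$ and a class $k$, and write $u=u_k$. List the pieces of all groups of this level and class in skeleton order. A *gap* is a position between consecutive pieces of this list, or at either end. A group is *active* at the gaps between its first and last pieces. We make two kinds of moves.

*Corrections.* Let $z_P=(s(P)-d(P))/u$, so $|z_P|\le1/\Gamma$. We apply two-way rounding, as in Knuth [15]. Consider the vectors $y$ such that:

- each $y_P$ lies between $\lfloor z_P\rfloor$ and $\lceil z_P\rceil$;
- each prefix sum of $y$ lies between the floor and ceiling of the same prefix sum of $z$;
- $y$ sums to zero on each group.

The prefixes and the groups are two laminar families, so this polytope is integral [17]. It contains $z$, and $\sum_P\ell(P)|y_P|$ is linear on it. We can therefore find an integral $y$ with

$$\sum_P\ell(P)|y_P|\le\frac1\Gamma\sum_P\ell(P).$$

Within each group, pair the pieces having $y_P=1$ with those having $y_P=-1$. Make one move per pair, so that the net of each $P$ changes by $-uy_P$. At every gap, the accumulated error is now $u\sum(z_P-y_P)$, summed over the earlier pieces. It lies in $(-u,u)$, and it is zero if no group is active.

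*Reserves.* Choose a minimal family of groups whose active intervals cover all gaps at which some group is active. By minimality, no gap is covered more than twice. In each chosen group, move $u$ items from the last piece to the first, or $u$ slots from the first piece to the last. Either move raises the load by $u$ at the gaps where that group is active.

After both kinds of moves, the error of this level and class lies in $[0,3u]$ at every gap. Each listed piece takes part in at most two moves, so inside it the error lies in $[-2u,5u]$.

*The requests to be moved exist.* Demanded and supplied nets share a bucket. By induction, a level-$i$ piece with $s(P)>0$ thus contains at least $s(P)/(1+1/K)^i\ge s(P)/2$ items. It gives away at most $2u_k\le2s(P)/\Gamma$ items, which is at most a fraction $4/\Gamma$ of its items. Pieces of one level are disjoint, so all levels together claim at most a fraction $4L/\Gamma<1$ of the items of $P$. Processing the levels from the bottom up, we never run out, and no request moves twice. The same argument applies to slots.

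*The loads are feasible.* Consider a moment at which we serve $x$ or a request inserted just before $x$. The load is given by (2), possibly plus the sign of $x$, with each $Z_i$ replaced by the sum over classes of the repaired errors.

If $a=1$, every $P_i$ equals $x$ and belongs to no group. Then all $o_i$ vanish and all errors are nonnegative. The remaining term is a threshold, so it lies in $[0,D]$.

If $a\ge2$, the terms other than the errors sum to a number within $La$ of the window. At each level, only the class of $P_i$ can have a negative error, and that error is at least $-2a/\Gamma\ge-a$. By (1), the load is nonnegative.

In both cases the load is at most $D+5L\sum_ku_k\le D+10LD/\Gamma\le(1+\varepsilon)D$. At the end of the skeleton all errors vanish, so the final load is zero.

*The length.* The chains of one level have total length at most $F$, and each has at most two open pieces. So corrections cost at most $4F/\Gamma$ per level.

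For the reserves, fix a group in a cluster $C$. The lengths of the supplied chains depend only on the bijections below $C$. The order of the demanded records in the skeleton depends only on the bijections above $C$. Conditioned on both, the first piece of the group lies in a uniformly random one of more than $\Gamma$ chains, and so does the last. Even if every group were chosen, reserves would cost at most $8F/\Gamma$ per level in expectation.

The expected total cost is at most $12LF/\Gamma\le\varepsilon F$. ∎

**Moving All the Material.**

**Theorem 3.** *For graphs excluding a fixed minor and arbitrary $D$, a randomized algorithm running in time $\exp\big((\varepsilon^{-1}\log n)^{O(1)}\big)$ finds a tour with loads in $[0,(1+\varepsilon)D]$ and expected length at most $(1+\varepsilon)\mathrm{OPT}$. Here OPT is the optimum for capacity $D$.*

*Proof.* We have $F\le\mathrm{OPT}'$ and $\mathbb E\,\mathrm{OPT}'\le(1+\varepsilon)^2\mathrm{OPT}$. The tour of Lemma 6 is no longer in the original graph than in the host graph. There are $(\varepsilon^{-1}\log n)^{O(1)}$ shapes, and a signature stores $O(\Gamma)$ numbers for each. Lemma 2 gives the running time, and we rescale $\varepsilon$. ∎

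## 5 Extensions

**Vacuuming with Finite Dumps.** Consider the vacuum cleaner problem of [2], where the cleaner may choose when to collect dust. Represent a pixel of integer depth $h$ by $h$ mandatory items. Represent a dump of capacity $c$ by $c$ optional slots, truncating $c$ at the total amount of dust.

The pixel graph of any domain is planar. So Theorem 3 handles obstacles, uneven depths and finite dumps together, in time quasi-polynomial in the number of pixels and the amount of dust. If the domain is a rectangle, or the machine may leave it as a lawnmower can, the metric is $L_1$. Theorem 2 then applies with no extra capacity.

**Other Routing Problems.** The case $D=1$ is the bipartite TSP. Placing all slots at $g$ gives the unit-demand CVRP. Optional slots at several sites give vehicle routing with intermediate unloading facilities. If the starting point is free, we try each item's location as the garage.

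**Open Problems.** Our running times are quasi-polynomial, and we do not know whether there is a PTAS in the plane. Our vehicle also never sets material down temporarily. The preemptive problem of [8], and the pile-throwing models of [2], impose ordering constraints between visits that our signatures do not capture. Approximation schemes for the preemptive problem, and for several kinds of material sharing one bin, remain to be found.
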